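\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\spn}{\mathrm{span}}

\begin{document}

\title{New Lower Bounds for Majority in Span Programs\\ and Non-deterministic Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Majority function on $n$ bits needs size $\Omega(n\log\log n)$ in span programs over any fixed finite field, in parity branching programs, and in non-deterministic branching programs. The best previous bounds in these models were $\Omega(n\log\log\log^* n)$, due to Razborov (1990) and to Karchmer and Wigderson (1993). Our proofs build on the non-deterministic simulation of garden-hose protocols by Klauck and Podder, and they avoid Ramsey's theorem. For a range of modular counting functions we determine the span program size up to a factor of $2+o(1)$. For Majority itself a gap to the known upper bounds remains.
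\end{abstract}

\section{Introduction}

\subsection{Background: The Problem}

How large must a branching program be in order to count? The standard test case is the Majority function, $MAJ_n(x)=1$ iff $\sum_i x_i\geq n/2$. Ne\v ciporuk's method gives bounds of order $n^{3/2}/\log n$ for explicit functions in all the models considered here (see \cite{BGMS}). A symmetric function has too few subfunctions for that method to yield anything super-linear, so counting requires arguments of its own. The following results are known.

\begin{itemize}
\item For deterministic branching programs Pudl\'ak \cite{Pud} proved a lower bound of $\Omega(n\log\log n/\log\log\log n)$. Babai et al.~\cite{BPRS} improved it to $\Omega(n\log n/\log\log n)$.
\item Programs of bounded width need length $\Omega(n\log n)$ \cite{AM,BPRS}. Lecomte et al.~\cite{LRT} give an information-theoretic proof.
\item For non-deterministic branching programs Razborov \cite{Raz} proved a lower bound of $\Omega(n\log\log\log^* n)$.
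\item Karchmer and Wigderson \cite{KW} proved $\Omega(n\log\log\log^* n)$ for span programs over $\F_2$, and hence for parity branching programs. They also showed that {\em monotone} span programs over $\F_2$ for Majority have size $\Theta(n\log n)$.
\item Sinha and Thathachar \cite{ST} constructed deterministic branching programs of size $o(n\log^3 n)$.
\end{itemize}

So once a program may guess, or may count its paths modulo 2, the known lower bounds are only barely super-linear. To our knowledge the bounds of \cite{Raz} and \cite{KW} have not been improved since they appeared. Both proofs use Ramsey's theorem, which is the source of the $\log^*$.

Our starting point is an idea from the garden-hose model of Buhrman et al.~\cite{BFSS}. In that model Alice and Bob link the ends of $s$ shared pipes according to their inputs, and the output is the side on which the water comes out. Klauck and Podder \cite[Section 3.1]{KP} showed that such a protocol has a non-deterministic simulation with $s+1$ bits. The players guess only the {\em set} of wet pipes, and each checks the guess against their own connections. An accepted guess need not come from the true path, but whatever else it contains closes up into cycles and cannot affect the output. The cost of a certificate is thus governed by the boundary between the players, however complicated the computation on either side may be. Span programs and non-deterministic branching programs are not studied in \cite{KP}, and for Majority that paper gives only upper bounds.

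\subsection{Our Results}

We first extend the wet-set certificate to span programs, where it becomes a vector in the space that the two players have in common. We then show that a span program with $k$ rows per variable always has a restriction in which this space has dimension at most $k$. One player's variables may be chosen arbitrarily, and the other's are found by a single application of the pigeonhole principle. It follows that span programs for Majority over $\F_2$ have size at least
\[(1-o(1))\cdot n\log\log n .\]
The argument works over every finite field, and it also gives $\Omega(n\log\log n)$ for parity branching programs. For counting modulo $2^d-1$, with moduli up to nearly $\log n$, the resulting bound is optimal to within a factor of $2+o(1)$.

Next we prove that non-deterministic branching programs for Majority have size $\Omega(n\log\log n)$. Here the boundary between the players can be large. We show that accepting paths of typical inputs can nevertheless be cut at nodes that are cheap to name.

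These results have two limitations. They do not determine the complexity of Majority, since the best upper bounds are $O(n\log n)$ for span programs over $\F_2$ and $o(n\log^3n)$ for non-deterministic programs. Also, our branching programs are acyclic, as is customary, whereas Razborov's theorem covers networks with directed cycles as well.

\subsection{Organization}

Sections 3 and 4 treat span programs, and Section 5 treats non-deterministic branching programs. The appendix contains the longer proofs.

\section{Preliminaries}

\subsection{Definition of the Models}

We write $\log$ for the binary logarithm and $|x|$ for the number of ones in $x$, also called its weight.

\begin{definition}
A span program over $\F_q$ consists of a vector space $V$, a target $\tau\in V$, and a finite list of vectors in $V$ called rows. Each row is labeled by a literal or by the constant 1. The program accepts $x$ iff $\tau$ is spanned by the rows whose labels are true under $x$. A row labeled $x_i$ or $\neg x_i$ belongs to the variable $x_i$. The size is the number of rows that belong to variables, and $SP_q(f)$ is the least size of a span program over $\F_q$ that computes $f$.
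\end{definition}

\begin{definition}
A non-deterministic branching program is a directed acyclic graph with a source and a sink. Some edges, called contacts, are labeled by literals, and the others are unlabeled. The program accepts $x$ iff there is a source-sink path on which all labels are true under $x$. A parity branching program is the same kind of graph, but it accepts iff the number of such paths is odd. The size is the number of contacts. The least sizes for $f$ are denoted by $NBP(f)$ and $\oplus BP(f)$.
\end{definition}

Constant rows and unlabeled edges are free, which only makes the lower bounds stronger.

\subsection{Rectangles and Symmetric Functions}

Let $z\in\{0,1\}^n$, and let $X,Y$ be disjoint sets of variables. We write $f^z_{X,Y}(a,b)$ for the value of $f$ when $X$ is set to $a$, $Y$ is set to $b$, and all other variables agree with $z$. Alice holds $a$ and Bob holds $b$. A {\em 1-rectangle} is a product set on which this function is 1. The {\em cover number} is the least number of 1-rectangles that together contain all 1-inputs. Its logarithm is the one-sided non-deterministic communication complexity \cite{KN}.

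For symmetric $f$ let $f_j$ be the value on inputs of weight $j$.

\begin{definition}
A symmetric function $f$ on $n$ variables has a gap of size $m\geq1$ at $w$ if $m\leq w\leq n-m$, $f_w=1$, and for each $d\in\{1,\ldots,m\}$ at least one of $f_{w-d}$ and $f_{w+d}$ is 0.
\end{definition}

Majority has a gap of size $\lfloor n/2\rfloor$ at $\lceil n/2\rceil$. For $1\le t\leq n/2$ the functions $[\,|x|\geq t\,]$ and $[\,|x|=t\,]$ have a gap of size $t$ at $t$. The function $MOD_r$, which accepts iff $r$ divides $|x|$, has a gap of size $r-1$ at $r$ when $2\le r\leq n/2$.

\begin{lemma}\label{lem:fool}
Let $f$ have a gap of size $m$ at $w$, and let $|z|=w$. Suppose that $z$ is 1 on $X$ and 0 on $Y$, where $|X|=|Y|=\ell\leq m$. Then $f^z_{X,Y}$ has cover number at least $\ell+1$.
\end{lemma}

\begin{proof}
For $0\leq j\leq \ell$ let $a_j$ have $j$ zeros and let $b_j$ have $j$ ones. Each $(a_j,b_j)$ gives total weight $w$ and is accepted. For $i<j$ the pairs $(a_i,b_j)$ and $(a_j,b_i)$ give weights $w\pm(j-i)$, so one of them is rejected. Hence no 1-rectangle contains both $(a_i,b_i)$ and $(a_j,b_j)$.
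\end{proof}

\section{Span Programs and Communication Complexity}

\subsection{Guessing the Boundary Vector}

Fix a span program over $\F_q$ that computes $f$. For a set $X$ of variables let $V_X$ be the span of all rows belonging to $X$, with either label.

\begin{definition}
Given $z,X,Y$, let $U$ be the span of the rows that are true under $z$ and do not belong to $X\cup Y$. The boundary dimension is
\[\beta_z(X,Y)=\dim\big(V_X\cap(V_Y+U)\big)-\dim\big(V_X\cap U\big).\]
\end{definition}

This is the usual connectivity function of matroid theory \cite{Ox}, evaluated after the fixed rows have been contracted.

\begin{lemma}\label{lem:cover}
The cover number of $f^z_{X,Y}$ is at most $q^{\beta_z(X,Y)}$.
\end{lemma}

The players guess Alice's total contribution to the target, modulo $U$. This is the linear form of the certificate in \cite{KP}. Indeed, represent a hose between pipes $i$ and $j$ by $e_i+e_j\in\F_2^s$, and the hose from the tap to pipe $i$ by $e_i$. On an accepted input, Alice's wet hoses then add up to the characteristic vector of the wet pipes. Linear dependencies among the rows take the place of the harmless cycles.

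\subsection{Finding a Small Boundary}

If $X$ and $Y$ have $\ell$ variables each, with $k$ rows per variable, the boundary dimension can be as large as $k\ell$. The next lemma removes the dependence on $\ell$.

\begin{lemma}\label{lem:boundary}
Fix $z$ and a set $X$ with $\dim V_X\leq\Delta$. Let $P$ be a set of variables disjoint from $X$, each having at most $k$ rows. Then there is $P'\subseteq P$ with $|P'|\geq |P|/q^{k\Delta}$ such that $\beta_z(X,Y)\leq k$ for every $Y\subseteq P'$.
\end{lemma}

Handing a variable to Bob has two effects. Its false rows may become usable, and its true rows can no longer be relied on. We record both effects on $V_X$ by linear maps that are fixed {\em before} $Y$ is chosen. Any number of variables with the same record then contribute no more to our bound than one of them does. We never need to control how Bob's variables interact with each other, and this is why Ramsey's theorem can be avoided.

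\section{The Majority Function}

The lemmas above give a bound for all symmetric functions with a gap.

\begin{theorem}\label{thm:span}
Let $n$ be sufficiently large, let $f$ be a symmetric function on $n$ variables with a gap of size $m$, and put
\[m'=\min\{m,\ \log n/(\log\log n)^3\}.\]
In every span program for $f$ over any finite field $\F_q$, all but at most $\sqrt n$ variables have more than $\log_q m'$ rows.
\end{theorem}

\begin{proof}
Let the gap be at $w$. Negating all variables if necessary, we may assume $w\leq n/2$. Put $k=\lfloor\log_q m'\rfloor$ and $\ell=q^k\leq m'$. Suppose that more than $\sqrt n$ variables have at most $k$ rows. Among them choose disjoint sets $X$ and $P$ with $|X|=\ell$ and $|P|=\lceil\sqrt n/2\rceil$. Since $\ell\leq w$ and $|P|\leq n-w$, there is a $z$ of weight $w$ that is 1 on $X$ and 0 on $P$.

Apply Lemma \ref{lem:boundary} with $\Delta=k\ell$. Because $k\leq\log\ell\leq\log\log n$, we have
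\[q^{k\Delta}=\ell^{k\ell}\leq 2^{\ell\log^2\ell}\leq 2^{\log n/\log\log n}=n^{o(1)}.\]
So $P'$ contains a set $Y$ of $\ell$ variables. By Lemma \ref{lem:cover} the cover number of $f^z_{X,Y}$ is at most $q^k=\ell$. By Lemma \ref{lem:fool} it is at least $\ell+1$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:maj}
$SP_q(MAJ_n)\geq(1-o(1))\cdot n\log\log n/\log q$.
\end{corollary}

Some dependence on $q$ is necessary, because Majority has span programs of size $n$ over fields with more than $n$ elements \cite{KW}. For fixed $q$ and $2\le t\leq n/2$, the theorem also gives $\Omega(n\log\min\{t,\log n\})$ for the threshold and exact-threshold functions with parameter $t$.

The following simulation is known \cite{KW}. We include a proof in the appendix to match our size measure.

\begin{lemma}\label{lem:parity}
$SP_2(f)\leq 2\cdot\oplus BP(f)$.
\end{lemma}

\begin{corollary}
$\oplus BP(MAJ_n)=\Omega(n\log\log n)$.
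\end{corollary}

\subsection{A Tight Bound for Modular Counting}

The logarithmic dependence on the gap in Theorem \ref{thm:span} is optimal.

\begin{theorem}\label{thm:mod}
Let $n$ be sufficiently large, and let $r=q^d-1$ satisfy $2\leq r\leq\log n/(\log\log n)^3$. Then
\[d(n-\sqrt n)\ \leq\ SP_q(MOD_r)\ \leq\ 2dn.\]
\end{theorem}

\section{Non-deterministic Branching Programs}

We now turn to programs that guess.

\begin{theorem}\label{thm:nbp}
If a symmetric function $f$ on $n$ variables has a gap of size $m$, and $m$ is sufficiently large, then $NBP(f)\geq\frac{n}{400}\log\log(m/2)$. In particular $NBP(MAJ_n)=\Omega(n\log\log n)$.
\end{theorem}

The theorem is a consequence of the following statement about balanced inputs.

\begin{lemma}\label{lem:core}
Let $N$ be a sufficiently large power of two, and let $g$ be a symmetric function on $N$ variables with a gap of size $N/2$ at $N/2$. In every non-deterministic branching program for $g$, some variable has more than $(\log\log N)/200$ contacts.
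\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:nbp}]
Let the gap be at $w$, and let $N$ be the largest power of two with $N\leq m$. Keep the $N$ variables with the fewest contacts. Fix the others so that $w-N/2$ of them are 1, which is possible since $m\leq w\leq n-m$. The restricted program satisfies the hypothesis of Lemma \ref{lem:core}. Hence one of the kept variables has more than $(\log\log N)/200$ contacts, and so does each of the $n-N\geq n/2$ fixed variables.
\end{proof}

For the lemma we again want a short certificate that describes only how the computation passes between Alice and Bob. Cutting paths at a few nodes to obtain rectangles is a classical technique \cite{BRS,Oko,BJS}. Used directly it costs about $\log N$ bits per node, and that is already enough for Alice to announce the weight of her input.

To name nodes more cheaply we divide the contacts into windows along a topological order. If a path uses a fraction $d$ of the contacts in a window, a node shortly after that window can typically be named with little more than $\log(1/d)$ bits. If $d$ is very small, the path probably reads none of the players' variables there, and no node has to be named. With $k$ contacts per variable only $2k$ windows matter. Among $O(k)$ doubly exponentially spaced choices for the number of variables that the players hold, most make the total cost too small to determine Alice's weight. There is room for these choices as long as $k\leq c\log\log N$.

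\section{Open Problems}

\begin{itemize}
\item Is $SP_2(MAJ_n)=\Theta(n\log n)$, as in the monotone case? Our proof stops at $\log\log n$ because Lemma \ref{lem:boundary} shrinks $P$ by a factor exponential in $|X|$.
\item Can the bound for non-deterministic programs be raised to $n\log^c n$ for some $c>0$? Our loss comes from windows in which a path reads a small but non-negligible fraction of the contacts.
\item Does Theorem \ref{thm:nbp} hold for networks with directed cycles? We use a topological order to select the players' variables independently of the input.
\item Determine $SP_2(MOD_r)$ for all odd $r$. Theorem \ref{thm:mod} covers only moduli of the form $2^d-1$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AM} N.~Alon and W.~Maass. Meanders and their applications in lower bounds arguments. {\em J. Comput. Syst. Sci.}, 37(2):118--129, 1988.

\bibitem{BPRS} L.~Babai, P.~Pudl\'ak, V.~R\"odl, and E.~Szemer\'edi. Lower bounds to the complexity of symmetric Boolean functions. {\em Theoret. Comput. Sci.}, 74(3):313--323, 1990.

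\bibitem{BGMS} P.~Beame, N.~Grosshans, P.~McKenzie, and L.~Segoufin. Nondeterminism and an abstract formulation of Ne\v ciporuk's lower bound method. arXiv:1608.01932, 2016.

\bibitem{BJS} P.~Beame, T.~S. Jayram, and M.~Saks. Time-space tradeoffs for branching programs. {\em J. Comput. Syst. Sci.}, 63(4):542--572, 2001.

\bibitem{BRS} A.~Borodin, A.~Razborov, and R.~Smolensky. On lower bounds for read-$k$-times branching programs. {\em Computational Complexity}, 3:1--18, 1993.

\bibitem{BFSS} H.~Buhrman, S.~Fehr, C.~Schaffner, and F.~Speelman. The garden-hose model. In {\em Proc. ITCS}, pages 145--158, 2013.

\bibitem{KW} M.~Karchmer and A.~Wigderson. On span programs. In {\em Proc. 8th Structure in Complexity Theory Conference}, pages 102--111, 1993.

\bibitem{KP} H.~Klauck and S.~Podder. New bounds for the garden-hose model. arXiv:1412.4904, 2014.

\bibitem{KN} E.~Kushilevitz and N.~Nisan. {\em Communication Complexity}. Cambridge University Press, 1997.

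\bibitem{LRT} V.~Lecomte, P.~Ramakrishnan, and L.-Y. Tan. The composition complexity of majority. arXiv:2205.02374, 2022.

\bibitem{Oko} E.~A. Okol'nishnikova. On lower bounds for branching programs. {\em Siberian Advances in Mathematics}, 3(1):152--166, 1993.

\bibitem{Ox} J.~Oxley. {\em Matroid Theory}. Second edition, Oxford University Press, 2011.

\bibitem{Pud} P.~Pudl\'ak. A lower bound on complexity of branching programs. In {\em Proc. MFCS}, pages 480--489, 1984.

\bibitem{Raz} A.~A. Razborov. Lower bounds of the complexity of symmetric Boolean functions of contact-rectifier circuits. {\em Mathematical Notes}, 48(6):1226--1234, 1990.

\bibitem{ST} R.~K. Sinha and J.~S. Thathachar. Efficient oblivious branching programs for threshold and mod functions. {\em J. Comput. Syst. Sci.}, 55(3):373--384, 1997.

\end{thebibliography}

\section{Appendix}

\subsection{The Boundary Vector}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
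Let $V_X(a)$ be the span of the rows of $X$ that are true under $a$, and define $V_Y(b)$ in the same way. The pair $(a,b)$ is accepted iff some $\alpha\in V_X(a)$ satisfies $\tau-\alpha\in V_Y(b)+U$. Every such $\alpha$ lies in
\[\Gamma=V_X\cap(\tau+V_Y+U).\]
If $\Gamma$ is empty, there is nothing to cover. Otherwise $\Gamma$ is a coset of $V_X\cap(V_Y+U)$, so it is a union of $q^{\beta_z(X,Y)}$ cosets of $V_X\cap U$. For each such coset $C$ put
\[R_C=\{a: V_X(a)\cap C\neq\emptyset\}\times\{b: \tau-\alpha'\in V_Y(b)+U\text{ for some }\alpha'\in C\}.\]
These rectangles contain all accepted pairs. Conversely, let $(a,b)\in R_C$, as witnessed by $\alpha\in V_X(a)\cap C$ and $\alpha'\in C$. Then $\alpha'-\alpha\in U$, and therefore
\[\tau-\alpha=(\tau-\alpha')+(\alpha'-\alpha)\in V_Y(b)+U.\]
So $(a,b)$ is accepted, and $R_C$ is a 1-rectangle.
\end{proof}

\subsection{Small Boundaries}

\begin{proof}[Proof of Lemma \ref{lem:boundary}]
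Write $v_e$ for the vector of row $e$. Let $E$ be the set of rows that are true under $z$ and do not belong to $X$. Put $U_0=\spn\{v_e:e\in E\}$ and $W=V_X\cap U_0$. For $y\in P$ let $E_y\subseteq E$ be the set of rows of $y$ that are true under $z$, and let $E'_y$ be the set of its other rows. Thus $|E_y|+|E'_y|\leq k$.

We fix two linear maps.
\begin{itemize}
\item Let $\varphi:V\to V_X/W$ vanish on $U_0$ and agree with the quotient map on $V_X$. These two requirements are consistent on $V_X\cap U_0=W$. They define $\varphi$ on $V_X+U_0$, and we extend it linearly to $V$.
\item Express each vector of a basis of $W$ as a combination of the rows in $E$, and extend linearly. This gives functionals $\psi_e\in W^*$, for $e\in E$, with
\begin{equation}\label{eq:psi}
v=\sum_{e\in E}\psi_e(v)\,v_e\qquad\text{for all }v\in W.
\end{equation}
\end{itemize}
The {\em record} of $y\in P$ is the pair of subspaces
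\[A_y=\spn\{\varphi(v_e):e\in E'_y\}\subseteq V_X/W,\qquad B_y=\spn\{\psi_e:e\in E_y\}\subseteq W^*.\]
Each of them is spanned by a $k$-tuple of vectors. So the number of possible records is at most $q^{k\dim(V_X/W)}\cdot q^{k\dim W}\leq q^{k\Delta}$. Let $(A,B)$ be a most frequent record, and let $P'$ consist of the variables that have it. Then $|P'|\geq|P|/q^{k\Delta}$ and $\dim A+\dim B\leq k$.

Now take any $Y\subseteq P'$. The space $U$ in the definition of $\beta_z(X,Y)$ is spanned by the rows in $E\setminus\bigcup_{y\in Y}E_y$. Hence
\[V_Y+U=U_0+\spn\{v_e: e\in E'_y,\ y\in Y\},\]
and we have the chain
\[V_X\cap U\ \subseteq\ W\ \subseteq\ V_X\cap(V_Y+U).\]
We bound its two steps separately.

The map $\varphi$ sends $V_Y+U$ into $\sum_{y\in Y}A_y\subseteq A$, and its kernel on $V_X$ is $W$. Therefore
\[\dim\big(V_X\cap(V_Y+U)\big)-\dim W\leq\dim A.\]

Next, let $v\in W$ be annihilated by all functionals in $B$. Then $\psi_e(v)=0$ for all $e\in E_y$ and $y\in Y$, and (\ref{eq:psi}) shows that $v\in U$. Such vectors form a subspace of codimension $\dim B$ in $W$. Therefore
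\[\dim W-\dim(V_X\cap U)\leq\dim B.\]
Adding the two inequalities gives $\beta_z(X,Y)\leq k$.
\end{proof}

\subsection{Parity Branching Programs}

\begin{proof}[Proof of Lemma \ref{lem:parity}]
Introduce an unknown $g_v$ for every node $v$, and two unknowns $p_e,r_e$ for every contact $e$. Consider the following equations over $\F_2$:
\begin{itemize}
\item $g_v=1$ if $v$ is the source or the sink;
\item $g_u=p_e+r_e$ for every contact $e$ with tail $u$;
\item $g_v=\sum_u g_u+\sum_e p_e$ for every node $v$ other than the source, where $u$ ranges over the tails of the unlabeled edges into $v$, and $e$ over the contacts into $v$.
\end{itemize}
The coefficient vector of each unknown is a row of our span program, and the vector of constant terms is the target. Label $g_v$ by 1, label $p_e$ by the literal of $e$, and label $r_e$ by the negation of that literal.

On input $x$ the unknowns with false labels must be 0. So $p_e=g_u$ if the literal of $e$ is true, and $p_e=0$ otherwise. By induction along a topological order, $g_v$ is then forced to be the parity of the number of paths from the source to $v$ with true labels. Thus the system is solvable iff this parity is 1 at the sink. There are two counted rows per contact.
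\end{proof}

\subsection{Modular Counting}

\begin{proof}[Proof of Theorem \ref{thm:mod}]
The function has a gap of size $r-1=q^d-2$, and $q^d-2\geq q^{d-1}$ because $r\geq2$. By Theorem \ref{thm:span}, all but $\sqrt n$ variables have more than $d-1$ rows.

For the upper bound let $\omega$ generate the multiplicative group of $\F_{q^d}$. View $(\F_{q^d})^{n+1}$, with unit vectors $e_0,\ldots,e_n$, as a vector space over $\F_q$. For $b\in\{0,1\}$, take $d$ rows that span $\F_{q^d}\cdot(e_{i-1}-\omega^be_i)$, and label them by the literal that is true when $x_i=b$. The target is $e_0-e_n$. An equation
\[\sum_{i=1}^n c_i(e_{i-1}-\omega^{x_i}e_i)=e_0-e_n\]
holds iff $c_1=1$, $c_{i+1}=\omega^{x_i}c_i$ for $i<n$, and $\omega^{x_n}c_n=1$. These conditions can be met iff $\omega^{|x|}=1$, that is, iff $r$ divides $|x|$.
\end{proof}

\subsection{Non-deterministic Branching Programs}

\begin{proof}[Proof of Lemma \ref{lem:core}]
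Put $L=\log N$ and $k=\lfloor(\log L)/200\rfloor$. Suppose that every variable has at most $k$ contacts. By adding contacts between new isolated nodes we may assume that every variable has exactly $k$. All asymptotic notation refers to $N\to\infty$.

\paragraph{Windows and cells.}
Let $D=L^2$, and let $K$ be the power of two with $L^3\leq K<2L^3$. Fix a topological order of the nodes. Sort the $Nk$ contacts by their tails, breaking ties arbitrarily, so that every path meets its contacts in increasing order. Divide the sorted list into $K$ consecutive {\em windows}, numbered $1,\ldots,K$, of $h=Nk/K\leq N/2$ contacts each.

For a variable $i$ let $T(i)$ be the set of windows that contain its contacts. Variables with the same set $T(i)$ form a {\em cell}. There are at most $K^k=N^{o(1)}$ cells. For a uniformly random variable $i$ and any set $\mathcal B$ of windows,
\begin{equation}\label{eq:hit}
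\Pr[\,T(i)\cap\mathcal B\neq\emptyset\,]\leq |\mathcal B|\,h/N=k|\mathcal B|/K.
\end{equation}

Every $x$ of weight $N/2$ is accepted. Fix an accepting path $\pi_x$ for each such $x$, and let $d_x(I)$ be the fraction of the contacts in window $I$ that lie on $\pi_x$. Suppose $d_x(I)>0$. The {\em successor} of $I$ is the first window $J$ with $I<J\leq I+D$ and $d_x(J)\geq d_x(I)/2$. If there is no such $J$, we call $I$ {\em bad} for $x$. Windows with $d_x(I)=0$ are not bad.

\begin{claim}\label{cl:bad}
At most $2K/L$ windows are bad for any given $x$.
\end{claim}

Within a run of at most $D$ consecutive windows, each bad window has less than half the density of the previous bad one. Positive densities lie in $[1/h,1]$, so the run contains at most $1+\log h\leq L$ bad windows. All windows are covered by $\lceil K/D\rceil\leq2K/L^2$ runs, which proves the claim.

\paragraph{The random experiment.}
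Make the following choices uniformly and independently:
\begin{itemize}
\item an input $x$ of weight $N/2$;
\item two variables $i$ and $i'$;
\item a scale $s\in\{1,\ldots,128k\}$;
\item for each window, a ranking of its contacts by the numbers $1,\ldots,h$.
\end{itemize}
Put $\mu=2^s\lceil80k\log L\rceil$ and $M=2^\mu$. Since $2^{128k}\leq L^{0.64}$, we have
\[L^{80k}\leq M\leq\sqrt N.\]
Let $X$ be a uniformly random $M$-subset of the cell of $i$, and let $Y$ be such a subset of the cell of $i'$. If a cell is too small, take the empty set instead. Conditioned on $x$ and $s$, each variable lies in $X$ with probability at most $M/N$, and likewise for $Y$.

Let $\mathcal T=T(i)\cup T(i')$, so $|\mathcal T|\leq2k$. Call a window $I$ {\em dense} if $d_x(I)\geq M^{-2}$. We say that the outcome is {\em good} if the following five conditions hold.
\begin{enumerate}
\item[(a)] $|X|=|Y|=M$, and $|I-I'|>D$ for all $I\in T(i)$ and $I'\in T(i')$.
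\item[(b)] No window in $\mathcal T$ is bad for $x$.
\item[(c)] Every contact on $\pi_x$ that belongs to $X\cup Y$ lies in a dense window.
\item[(d)] The product of $1/d_x(I)$ over the dense windows $I\in\mathcal T$ is at most $M^{1/4}$.
\item[(e)] For every dense $I\in\mathcal T$ that has a successor $J$, the path $\pi_x$ contains a contact in $J$ of rank at most $2L/d_x(I)$.
\end{enumerate}

\begin{claim}\label{cl:good}
The outcome is good with probability at least $3/4-o(1)$.
\end{claim}

We bound the probability that each condition fails.

For (a), a random variable lies in a cell with fewer than $M$ elements with probability at most $K^kM/N=o(1)$. At most $k(2D+1)$ windows are within distance $D$ of $T(i)$. By (\ref{eq:hit}), the set $T(i')$ meets them with probability at most $k^2(2D+1)/K=o(1)$.

For (b), Claim \ref{cl:bad} and (\ref{eq:hit}) give failure probability at most $4k/L=o(1)$.

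For (c), the path has at most $Kh/M^2=Nk/M^2$ contacts in windows that are not dense. Each of them belongs to $X\cup Y$ with probability at most $2M/N$. So the failure probability is at most $2k/L^{80k}=o(1)$.

For (d), fix $x,i,i'$. Consider $I\in\mathcal T$ with $d_x(I)>0$, and put $u_I=\log(1/d_x(I))$. This window is dense iff $u_I/\mu\leq2$. Since $\mu$ doubles from one scale to the next, the sum of $u_I/\mu$ over the scales at which $I$ is dense is at most $2+1+\frac12+\cdots=4$. Hence
\[\mathbb E_s\Big[\sum_{I\in\mathcal T\text{ dense}}u_I/\mu\Big]\leq\frac{2k\cdot4}{128k}=\frac1{16}.\]
Condition (d) says that the sum in brackets is at most $1/4$. By Markov's inequality it fails with probability at most $1/4$.

For (e), fix everything except the rankings. If $\pi_x$ has $t\geq1$ contacts in $J$, their least rank has expectation
\[\frac{h+1}{t+1}\leq\frac ht=\frac1{d_x(J)}\leq\frac2{d_x(I)}.\]
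By Markov's inequality and a union bound, (e) fails with probability at most $2k/L=o(1)$. This proves Claim \ref{cl:good}.

We can therefore fix $i,i',s,X,Y$ and the rankings so that the outcome is good for at least half of all $x$ of weight $N/2$. Call these inputs good. Condition (a) now holds, and in particular $X$ and $Y$ are disjoint.

\paragraph{Certificates.}
Let $x$ be good. By (b), each dense $I\in\mathcal T$ has a successor. Let $e_I$ be the contact of least rank on $\pi_x$ in that successor. Cut $\pi_x$ at the tails of the contacts $e_I$. This produces at most $2k+1$ segments.

No segment contains both a contact of $X$ and a contact of $Y$. To see this, let $e$ and $e'$ be two such contacts on $\pi_x$, in either role, with $e$ coming first. Let $I$ and $I'$ be their windows. By (c) the window $I$ is dense, and by (a) we have $I'>I+D$. So the window of $e_I$ lies strictly between $I$ and $I'$, and the tail of $e_I$ separates $e$ from $e'$ on the path.

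Assign a segment to Bob if it contains a contact of $Y$, and to Alice otherwise. The {\em certificate} of $x$ consists of this assignment together with two numbers for each $I\in\mathcal T$. For dense $I$ they are the distance from $I$ to its successor and the rank of $e_I$. For the other windows they are 0 and 1. The certificate determines the cut nodes, and the topological order determines their order on the path.

\begin{claim}\label{cl:count}
Good inputs have at most $M^{3/8}$ different certificates.
\end{claim}

By (d) and (e), the product of the recorded ranks is at most $Q=(2L)^{2k}M^{1/4}$, and $Q\leq\sqrt N$. The number of $|\mathcal T|$-tuples of positive integers with product at most $Q$ is at most
\[Q\Big(\sum_{1\leq j\leq Q}\frac1j\Big)^{2k}\leq Q\,L^{2k}.\]
There are at most $(D+1)^{2k}\leq(2L^2)^{2k}$ choices for the distances, and at most $2^{2k+1}$ choices for the assignment. Altogether the number of certificates is at most
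\[2\,(8L^4)^{2k}M^{1/4}\leq L^{10k}M^{1/4}\leq M^{3/8}.\]
This proves Claim \ref{cl:count}.

\begin{claim}\label{cl:splice}
If two good inputs agree outside $X\cup Y$ and have the same certificate, then they have the same number of ones in $X$.
\end{claim}

Call the inputs $x$ and $x'$. Their paths have the same cut nodes and the same assignment of segments. Take Alice's segments from $\pi_x$ and Bob's segments from $\pi_{x'}$. The result is a source-sink path. All its labels are true under the input that follows $x$ on $X$, follows $x'$ on $Y$, and agrees with both elsewhere. So this input is accepted, and by symmetry so is the one with $x$ and $x'$ exchanged.

If the numbers of ones in $X$ differed by $d\geq1$, these two accepted inputs would have weights $N/2-d$ and $N/2+d$. Since $d\leq M\leq N/2$, this contradicts the gap of $g$. Claim \ref{cl:splice} follows.

\paragraph{The contradiction.}
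Choose $x$ of weight $N/2$ uniformly, and let $r$ be its number of ones in $X\cup Y$. This number is hypergeometric, with mean $M$ and variance at most $M/2$. By Chebyshev's inequality, $M/2\leq r\leq3M/2$ except with probability $2/M$.

Condition on any values of $x$ outside $X\cup Y$ for which $r$ is in this range. Then $x$ is uniform on $X\cup Y$ among the strings of weight $r$. Let $Z_1,Z_2$ be independent binomial variables with $M$ trials and success probability $r/(2M)\in[1/4,3/4]$. The conditional probability that $x$ has exactly $j$ ones in $X$ is
\[\frac{\Pr[Z_1=j]\,\Pr[Z_2=r-j]}{\Pr[Z_1+Z_2=r]}=O(M^{-1/2}).\]
Here we used Stirling's formula: each factor in the numerator is $O(M^{-1/2})$, and the denominator is $\Theta(M^{-1/2})$ because $r$ is the mean of $Z_1+Z_2$.

By Claims \ref{cl:count} and \ref{cl:splice}, at most $M^{3/8}$ values of $j$ occur among the good inputs under this conditioning. Consequently
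\[\Pr[x\text{ is good}]\leq 2/M+M^{3/8}\cdot O(M^{-1/2})=o(1).\]
But at least half of the inputs of weight $N/2$ are good. This contradiction proves the lemma.
\end{proof}

\end{document}
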